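# A short proof of noise-induced stabilization of planar polynomial flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Mattingly proved that additive noise stabilizes the explosive equation $\dot z=az^{n+1}+F(z,\bar z)$, where $\deg F\le n$. The resulting diffusion is non-explosive and uniformly exponentially ergodic, and its invariant measure has finite moments exactly below order $2n$. We give a short proof, for all lower-order terms at once, by applying Nash's argument with one explicit supersolution of the Fokker–Planck operator. The proof also shows that the invariant density is comparable to $(1+|z|)^{-2n-2}$, and gives convergence for every integrable weight.

## 1. Introduction

Consider the equation on $\mathbb C=\mathbb R^2$
$$
dZ_t=b(Z_t)\,dt+\sigma\,dB_t,\qquad b(z)=az^{n+1}+F(z), \tag{1}
$$
where $n\ge1$ is an integer, $a\in\mathbb C\setminus\{0\}$, $\sigma>0$, and $B$ is a planar Brownian motion. Let $P_t$ be its transition kernel. For a signed measure $\nu$, write $|\nu|$ for its variation measure and $\|\nu\|=|\nu|(\mathbb C)$. For a measurable weight $w\ge1$, put
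$$
d_w(\nu_1,\nu_2)=\sup_{|\phi|\le w}\int\phi\,d(\nu_1-\nu_2)=\int w\,d|\nu_1-\nu_2|.
$$

### Known results

**Theorem A** (Herzog–Mattingly [7, Theorems 3.2, 3.3 and 5.5], completed in [8]). *Let $F$ be a polynomial in $(z,\bar z)$ with $F=O(|z|^n)$.*

1. *The process is non-explosive and has a unique invariant probability measure $\mu$. This measure is ergodic, has a smooth positive density $\rho$, and satisfies $\int(1+|z|)^\gamma d\mu<\infty$ if and only if $\gamma<2n$.*

2. *For each $\alpha\in(0,n)$ there is a function $\Psi\ge0$, with $c|z|^\alpha\le\Psi(z)\le C|z|^{\alpha+n/2+1}$ for large $|z|$, such that the following holds for $w=1+\beta\Psi$, $\beta>0$. We have $\int w\,d(\nu P_t)<\infty$ for every probability measure $\nu$ and every $t>0$. Moreover, there are $C,\kappa>0$ such that, for all probability measures $\nu_1,\nu_2$ and all $t\ge1$,*
$$d_w(\nu_1P_t,\nu_2P_t)\le Ce^{-\kappa t}\|\nu_1-\nu_2\|.$$

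3. *$\rho(z)\ge c|z|^{-2n-2}$ for large $|z|$.*

Quadratic drifts ($n=1$) were treated earlier by Gawędzki, Herzog and Wehr [6] and by Athreya, Kolba and Mattingly [1]. The paper [6] also finds the exact decay $|z|^{-4}$ of the density, using a projective structure special to the quadratic case.

For general $n$ and $F$, the only proof of Theorem A that I know is the original one, which spans two papers of 43 and 37 pages. It divides the plane into regions, solves an approximate Poisson equation in each, and patches the solutions into a Lyapunov function using a generalized Itô–Tanaka formula. Part I assumes that $F$ is constant or $O(|z|^{\lfloor n/2\rfloor-1})$. Part II removes this assumption by an induction over boundary layers around the explosive trajectories.

### What is new

The proof below needs no Lyapunov function, no decomposition into regions, and no analysis of the explosive trajectories. We assume only that $F$ is a smooth vector field with
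$$
F=O(|z|^n),\qquad \operatorname{div}F=O(|z|^{n-1})\qquad(|z|\to\infty). \tag{2}
$$
A polynomial in $(z,\bar z)$ that is $O(|z|^n)$ has total degree at most $n$, so it satisfies (2). Write $\langle z\rangle=1+|z|$, and define the finite measure
$$m(dz)=\langle z\rangle^{-2n-2}\,dz,$$
where $dz$ is area measure.

**Theorem 1.** *Assume (2). There are constants $c,C,\kappa>0$ such that the following hold.*

*(a) The process is non-explosive from every starting point. With $N=4n+6$,*
$$P_t(z,\cdot)\le C\,(t\wedge1)^{-N}\,m\qquad\text{for all }z\in\mathbb C,\ t>0 .$$

*(b) For all probability measures $\nu_1,\nu_2$ and all $t\ge1$,*
$$|\nu_1P_t-\nu_2P_t|\le Ce^{-\kappa t}\|\nu_1-\nu_2\|\;m .$$

*(c) There is a unique invariant probability measure $\mu$. It is ergodic, and it has a smooth density satisfying*
$$c\langle z\rangle^{-2n-2}\le\rho(z)\le C\langle z\rangle^{-2n-2}\qquad\text{for all }z\in\mathbb C.$$

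**Theorem 1 implies Theorem A.** Parts 1 and 3 follow from (a) and (c), since $\int_1^\infty r^{\gamma-2n-1}dr<\infty$ exactly when $\gamma<2n$. Integrating $w$ against the inequalities in (a) and (b) gives both conclusions of part 2 for every weight $w\in L^1(m)=L^1(\mu)$. In particular we may take $\Psi=|z|^\alpha$, even for all $\alpha\in(0,2n)$. ∎

Taking $\nu=\mu$ in part 2 shows that $w\in L^1(\mu)$ is also necessary. So Theorem 1 covers every weight for which part 2 holds, including those used in [7, 8]. The auxiliary Lyapunov construction [7, Theorem 5.2] is bypassed, and we do not reprove it. To my knowledge, for general $n$, the kernel bound in (a), the pointwise bound (b), and the upper bound in (c) are new.

### The idea and its sources

The field $z^{n+1}$ preserves the density $|z|^{-2n-2}$, which is integrable at infinity. This density appears in the heuristics of [7, §2.1]. Our key observation is that multiplying it by $1\mp r^{-1/2}\cos n\theta$ makes it a strict supersolution or subsolution of the Fokker–Planck operator near infinity. The margin absorbs all the lower-order terms and leaves a confining potential, which is what Nash's argument needs.

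The other ideas are classical. Section 4 follows Nash [10]; see [2] for weighted Nash inequalities. The cutoff argument of Section 5 is standard for Fokker–Planck equations [3, Ch. 5]. Section 6 is Doeblin's argument. Section 7 uses the convexity identity of the relative entropy method [9].

## 2. Preliminaries

Choose $\xi$ with $\xi^n=a$. Then $\xi Z_t$ solves an equation of the form (1)–(2) with leading coefficient $1$. This change affects only the constants in Theorem 1, so **we assume $a=1$**. Positive constants $c,C$ may change from line to line and depend only on $n,F,\sigma$.

The generator and its formal adjoint are
$$
L\phi=\tfrac{\sigma^2}{2}\Delta\phi+b\cdot\nabla\phi,\qquad L^*\psi=\tfrac{\sigma^2}{2}\Delta\psi-\operatorname{div}(b\psi).
$$
The letter $D$ denotes an open disc centred at $0$, and $\tau_D$ is the exit time from $D$. The explosion time is $\zeta=\lim_{D\uparrow\mathbb C}\tau_D$. Until we have proved that $\zeta=\infty$, $P_t$ denotes the sub-Markov semigroup
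$$P_tf(z)=\mathbb E_z[f(Z_t);\,t<\zeta].$$

We use three textbook facts. They are local and hold for every smooth drift.

**(S1)** Let $A$ be $\frac{\sigma^2}{2}\Delta$ plus lower-order terms with coefficients smooth on $\overline D$, and let $0\le f\in C_c^\infty(D)$. Then the problem $\partial_tu=Au$, $u|_{\partial D}=0$, $u_0=f$ has a solution $u\ge0$ that is smooth on $[0,\infty)\times\overline D$ [4, §7.1]. Here $u_t$ means $u(t,\cdot)$.

**(S2)** The Dirichlet heat kernel of $L$ on a disc is jointly continuous and strictly positive in the interior [5, Ch. 3, §7]. Applying this on a disc larger than $D$ gives $\varepsilon_D>0$ such that
$$P_1(z,E)\ge\varepsilon_D\operatorname{area}(E\cap D)\qquad\text{for all }z\in D\text{ and all Borel sets }E.$$

**(S3)** Distributional solutions of $L^*\rho=0$ are smooth (elliptic regularity).

We also record two identities. For $\phi\in C_c^\infty(\mathbb C)$, apply Itô's formula up to time $t\wedge\tau_D$ with $D\supset\operatorname{supp}\phi$, and let $D\uparrow\mathbb C$. Since $\phi=0$ on $\partial D$, bounded convergence gives
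$$
P_t\phi=\phi+\int_0^tP_sL\phi\,ds, \tag{3}
$$
whether or not the process explodes. Next, if $\phi,\psi$ are smooth on $\overline D$ and $\phi\psi=0$ on $\partial D$, the divergence theorem gives
$$
\int_D(\psi L\phi-\phi L^*\psi)=\tfrac{\sigma^2}{2}\int_{\partial D}(\psi\,\partial_{\rm out}\phi-\phi\,\partial_{\rm out}\psi), \tag{4}
$$
where $\partial_{\rm out}$ is the outward normal derivative.

## 3. The key computation

Write $z=re^{i\theta}$. Fix smooth positive functions $h_+,h_-$ on $\mathbb C$ such that
$$
h_\pm=r^{-2n-2}\bigl(1\pm r^{-1/2}\cos n\theta\bigr)\qquad\text{for }r\ge4 .
$$
Both are comparable to $\langle z\rangle^{-2n-2}$.

**Lemma 2.** *There is $R_0\ge4$ such that*
$$\pm L^*h_\pm\ge\tfrac14\,r^{n-1/2}\,r^{-2n-2}\qquad\text{for }r\ge R_0 .$$

*Proof.* The vector field $b_0(z)=z^{n+1}$ satisfies
$$
b_0\cdot\nabla=r^n\bigl(r\cos n\theta\,\partial_r+\sin n\theta\,\partial_\theta\bigr),\qquad \operatorname{div}b_0=(2n+2)r^n\cos n\theta .
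$$
Hence $\operatorname{div}(r^{-2n-2}b_0)=0$. For $r>4$ it follows that
$$
\begin{aligned}
\mp\operatorname{div}(h_\pm b_0)&=-r^{-2n-2}\;b_0\cdot\nabla\bigl(r^{-1/2}\cos n\theta\bigr)\\
&=r^{-2n-2}\,r^{n-1/2}\bigl(\tfrac12\cos^2n\theta+n\sin^2n\theta\bigr).
\end{aligned}
$$
The last bracket is at least $\frac12$.

We have $\nabla h_\pm=O(r^{-2n-3})$ and $\Delta h_\pm=O(r^{-2n-4})$. So by (2), the remaining part of $L^*h_\pm$ is
$$
\tfrac{\sigma^2}{2}\Delta h_\pm-F\cdot\nabla h_\pm-h_\pm\operatorname{div}F=r^{-2n-2}\,O(r^{n-1}),
$$
which is of lower order. ∎

From now on put $h=h_-$. Since $n\ge1$, there is a constant $\lambda>0$ such that, on all of $\mathbb C$,
$$
L^*h\le\bigl(\lambda-c\langle z\rangle^{1/2}\bigr)h,\qquad |\nabla h|\le Ch. \tag{5}
$$

Fix a smooth $\chi:\mathbb C\to[0,1]$ that equals $1$ on $\{r\le1\}$ and $0$ on $\{r\ge2\}$. For $R\ge1$ let $\chi_R(z)=\chi(z/R)$. Then $L\chi_R$ is supported in $\{R\le r\le2R\}$ and bounded by $CR^n$. Therefore
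$$
\int|L\chi_R|\,dm\le CR^{-n}. \tag{6}
$$

## 4. The kernel bound

Fix a disc $D$. **No constant in this section depends on $D$.** Put
$$
\|u\|_p^p=\int_D|u|^p\,h,\qquad \mathcal E(u)=\int_D\bigl(|\nabla u|^2+\langle z\rangle^{1/2}u^2\bigr)h .
$$

**Lemma 3** (a Nash inequality). *If $u\in C^\infty(\overline D)$ vanishes on $\partial D$ and $\|u\|_1\le1$, then*
$$\mathcal E(u)\ge c\,\|u\|_2^{2+2/N}.$$

*Proof.* Every $G\in C^1_c(\mathbb R^2)$ satisfies
$$G(x,y)^2\le\int|\partial_1G(s,y)|\,ds\int|\partial_2G(x,s)|\,ds,$$
and hence $\int G^2\le(\int|\nabla G|)^2$. Take $G=u^2h$, extended by zero. By (5), $|\nabla G|\le C(|\nabla u|^2+u^2)h$, so
$$
\int_D u^4h^2\le C\,\mathcal E(u)^2 .
$$

Let $k=4n+4$, so that $h\langle z\rangle^{k/2}\ge c$. Then, pointwise,
$$
(u^2)^{k+3}\le C\,|u|\cdot|u|\cdot(u^4h)\cdot\bigl(\langle z\rangle^{1/2}u^2\bigr)^k .
$$
Take $(k+3)$-th roots, integrate against $h\,dz$, and apply Hölder's inequality to the $k+3$ factors on the right. This gives
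$$
\|u\|_2^{2(k+3)}\le C\,\|u\|_1^2\Bigl(\int_Du^4h^2\Bigr)\Bigl(\int_D\langle z\rangle^{1/2}u^2h\Bigr)^k\le C\,\mathcal E(u)^{k+2}.
$$
Since $N=k+2$, this is the claim. ∎

**Proposition 4.** *For all $z\in\mathbb C$ and $t>0$, $\;P_t(z,\cdot)\le C(t\wedge1)^{-N}m$.*

*Proof.* Take $0\le f,g\in C_c^\infty(D)$ with $\|f\|_1=\|g\|_1=1$. By (S1) there are smooth $u,v\ge0$, vanishing on $\partial D$, with
$$
\partial_tu=Lu-\lambda u,\quad u_0=f,\qquad\qquad \partial_tv=h^{-1}L^*(hv)-\lambda v,\quad v_0=g .
$$
By Itô's formula, $u_t(z)=e^{-\lambda t}\,\mathbb E_z[f(Z_t);\,t<\tau_D]$.

*Step 1: the $L^1$ norms do not increase.* The outward derivatives of $u$ and $hv$ are nonpositive, because these functions are nonnegative and vanish on $\partial D$. Apply (4) to the pairs $(u,h)$ and $(1,hv)$, and use (5):
$$
\frac d{dt}\|u_t\|_1\le\int_Du_t\,(L^*h-\lambda h)\le0,\qquad \frac d{dt}\|v_t\|_1\le\int_DL^*(hv_t)\le0 .
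$$
So $\|u_t\|_1\le1$ and $\|v_t\|_1\le1$.

*Step 2: the $L^2$ norms decay.* Let $\phi$ be either $u$ or $v$, and put $y(t)=\|\phi_t\|_2^2$. By (4), $\int_Dv\,L^*(hv)=\int_Dhv\,Lv$. So in both cases
$$y'=2\int_Dh\phi\,(L\phi-\lambda\phi).$$
Now $2\phi L\phi=L(\phi^2)-\sigma^2|\nabla\phi|^2$, and $\phi^2$ vanishes on $\partial D$ together with its gradient. Hence (4), (5) and Lemma 3 give
$$
y'=\int_D\phi^2(L^*h-2\lambda h)-\sigma^2\int_D|\nabla\phi|^2h\;\le\;-c\,\mathcal E(\phi)\;\le\;-c\,y^{1+1/N}.
$$
Thus $y$ is nonincreasing, and $(y^{-1/N})'\ge c/N$ as long as $y>0$. It follows that $y(t)\le Ct^{-N}$.

*Step 3: duality.* By (4), the function $s\mapsto\int_Du_sv_{t-s}h$ has zero derivative on $[0,t]$. Comparing $s=t$ with $s=t/2$ gives
$$
\int_Du_t\,g\,h=\int_Du_{t/2}\,v_{t/2}\,h\le\|u_{t/2}\|_2\,\|v_{t/2}\|_2\le Ct^{-N}.
$$
Letting the probability density $gh$ concentrate at a point $z\in D$, we get $u_t(z)\le Ct^{-N}$. By linearity, for every $0\le f\in C_c^\infty(D)$,
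$$
\mathbb E_z[f(Z_t);\,t<\tau_D]\le Ce^{\lambda t}t^{-N}\int f\,dm .
$$
Let $D\uparrow\mathbb C$. By monotone convergence, the same bound holds for $P_tf(z)$, for all $0\le f\in C_c^\infty(\mathbb C)$. It therefore holds as an inequality between measures. This proves the proposition for $t\le1$. For $t>1$, use $P_t=P_{t-1}P_1$ and $P_{t-1}1\le1$. ∎

## 5. Non-explosion

Fix $z\in\mathbb C$ and $0<s<t$. By (3), Proposition 4 and (6),
$$
|P_t\chi_R(z)-P_s\chi_R(z)|\le Ct\,(s\wedge1)^{-N}\int|L\chi_R|\,dm\longrightarrow0\qquad(R\to\infty).
$$
Since $\chi_R\to1$ boundedly, this says that $\mathbb P_z(\zeta>t)=\mathbb P_z(\zeta>s)$. Letting $s\downarrow0$ gives
$$\mathbb P_z(\zeta>t)=\mathbb P_z(\zeta>0)=1.$$
Together with Proposition 4, this proves Theorem 1(a).

## 6. The invariant measure and convergence

Since $m$ is finite, (a) provides a disc $D$ with $P_1(z,D)\ge\frac12$ for every $z\in\mathbb C$. By (S2),
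$$
P_2(z,E)\ge\tfrac12\varepsilon_D\operatorname{area}(E\cap D)\qquad\text{for every }z\in\mathbb C .
$$
So $P_2(z,\cdot)=\delta\ell+(1-\delta)Q(z,\cdot)$, where $\delta\in(0,1)$, $\ell$ is the uniform law on $D$, and $Q$ is a Markov kernel. If $\nu=\nu_1-\nu_2$ is a difference of probability measures, then $\nu P_2=(1-\delta)\nu Q$, and therefore
$$
\|\nu P_2\|\le(1-\delta)\|\nu\|. \tag{7}
$$
Markov kernels do not increase $\|\cdot\|$, so iteration gives $\|\nu P_t\|\le Ce^{-\kappa t}\|\nu\|$ for some $\kappa>0$ and all $t\ge0$. For $t\ge1$, part (a) now yields
$$
|\nu P_t|\le|\nu P_{t-1}|\,P_1\le C\,\|\nu P_{t-1}\|\,m\le Ce^{-\kappa t}\|\nu\|\,m .
$$
This proves Theorem 1(b).

By (7) and the contraction principle, $P_2$ fixes exactly one probability measure $\mu$. It also fixes $\mu P_t$, so $\mu P_t=\mu$ for all $t$. Thus $\mu$ is the unique invariant probability measure, and uniqueness implies that it is ergodic.

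By (a), $\mu=\mu P_1\le Cm$. So $\mu$ has a density $\rho\le C\langle z\rangle^{-2n-2}$. Integrating (3) against $\mu$ gives $\int L\phi\,d\mu=0$ for all $\phi\in C_c^\infty(\mathbb C)$. Hence $L^*\rho=0$, and $\rho$ is smooth by (S3). Finally, $\mu=\mu P_1$ and (S2) give $\rho\ge\varepsilon_D\,\mu(D)>0$ on every sufficiently large disc $D$. So $\rho>0$ everywhere.

## 7. The lower bound on the density

It remains to prove that $\rho\ge c\,h_+$. Put
$$q=h_+/\rho,\qquad M=\max_{|z|\le R_0}q .$$
We show that $q\le M$ everywhere.

Choose a smooth convex function $\Phi:\mathbb R\to[0,\infty)$ with $\Phi=0$ on $(-\infty,M]$ and $0<\Phi'\le1$ on $(M,\infty)$. Let $H=\rho\,\Phi(q)$. Since $\Phi(q)\le q$,
$$
0\le H\le h_+\le C\langle z\rangle^{-2n-2}. \tag{8}
$$
Because $L^*\rho=0$, every smooth $\psi$ satisfies
$$L^*(\rho\psi)=\tfrac{\sigma^2}{2}\rho\,\Delta\psi+(\sigma^2\nabla\rho-\rho b)\cdot\nabla\psi .$$
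Apply this to $\psi=\Phi(q)$ and to $\psi=q$. The chain rule gives
$$
L^*H=\Phi'(q)\,L^*h_++\tfrac{\sigma^2}{2}\,\rho\,\Phi''(q)\,|\nabla q|^2 .
$$
The second term is nonnegative. The first vanishes where $q\le M$. Where $q>M$ we have $|z|>R_0$, so the first term is strictly positive by Lemma 2. Thus $L^*H\ge0$ everywhere, with strict inequality on the open set $\{q>M\}$.

On the other hand, Fatou's lemma, (8) and (6) give
$$
\int L^*H\le\liminf_{R\to\infty}\int\chi_R\,L^*H=\liminf_{R\to\infty}\int H\,L\chi_R=0 .
$$
So $\{q>M\}$ is empty, and $\rho\ge h_+/M\ge c\langle z\rangle^{-2n-2}$. This proves (c) and completes the proof of Theorem 1. ∎
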